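\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\Kmax}{K_{\max}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\pack}{\operatorname{pack}}

\begin{document}
\title{Optimal DNN Expression Rates for the European Maximum Option}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

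\begin{abstract}
We study the smallest ReLU network that approximates, uniformly on a cube and with error $\eps$, the Black--Scholes price of a European maximum option on $d$ independent assets. For all large $d$ and all $\eps\in[\exp(-d^{1/6}),1]$ we prove that its number of non-zero weights has the exact order
\[
d\,\big(\sqrt{\ln d}+\ln(1/\eps)\big).
\]
For smaller $\eps$ the upper bound has an additional term $O(\ln^7(1/\eps))$, independent of $d$. The previous bound, due to Elbr\"achter, Grohs, Jentzen and Schwab, was $O(d^{2+1/n}\eps^{-1/n})$ for every fixed $n$. A second construction has depth $O(\sqrt{\ln d}+\ln(1/\eps))$ and nearly optimal size. The main tool is a network that computes the first $n$ power sums of many numbers to $n$ bits at an amortized cost of $O(n)$ weights per number.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Deep neural networks (DNNs) have become a standard tool for partial differential equations in many variables, and option pricing is one of the usual test cases \cite{HJE}. Expression rate analysis asks how large a network must be in order to represent the solution to a given accuracy.

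A \emph{network} is a tuple $\Gamma=((W_1,v_1),\dots,(W_L,v_L))$ of matrices and vectors. We identify it with the function obtained by applying the maps $z\mapsto W_lz+v_l$ in turn, with the ReLU $z_+=\max\{z,0\}$ applied coordinatewise in between. Its \emph{depth} is $\Lc(\Gamma)=L$. Its \emph{size} $\M(\Gamma)$ is the number of non-zero entries of all $W_l$ and $v_l$. As in \cite{EGJS}, there are no connections between non-adjacent layers, and the weights are arbitrary real numbers.

Earlier bounds for option prices are of two kinds. Monte Carlo arguments give sizes polynomial in $d$ and $1/\eps$ for large classes of models \cite{GHJW,GGJKS,GS}. Analyticity gives sizes polynomial in $\ln(1/\eps)$, but with an exponent that grows with $d$; see Gonon and Schwab \cite{GS} for option prices and \cite{OSZ,LSW} for general holomorphic functions. The closest work is that of Elbr\"achter, Grohs, Jentzen and Schwab \cite{EGJS}. For the maximum option on independent assets and every $n\in\N$, they obtain uniform error $\eps$ with
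\begin{equation}\label{old}
\M\le C_n\,d^{2+1/n}\eps^{-1/n},\qquad \Lc\le C_n\max\{1,\ln d\}\,(1+\ln d+\ln(1/\eps)).
\end{equation}
We know of no later improvement of \eqref{old}, and of no lower bound for this problem that is explicit in both $d$ and $\eps$.

\subsection{Contributions and Main Result}

Fix $\mu\in\R$, $\sigma,T,\Kmax>0$ and $0<a<b$. Throughout, $c$, $C$ and implied constants are positive, depend only on these six numbers, and may change from line to line. Given strikes $K_1,\dots,K_d\in[0,\Kmax]$, let $u_d(x)=u(0,x)$, where $u$ is the solution of polynomial growth of
\begin{equation}\label{pde}
\partial_tu+\mu\sum_{i=1}^dx_i\partial_{x_i}u+\frac{\sigma^2}2\sum_{i=1}^dx_i^2\partial_{x_i}^2u=0,\qquad u(T,x)=\max\{0,x_1-K_1,\dots,x_d-K_d\}.
\end{equation}
(The drift is written $\mu/2$ in \cite{EGJS}, which is immaterial.) A network $\Gamma$ is an \emph{$\eps$-approximation} if $|u_d-\Gamma|\le\eps$ on $[a,b]^d$.

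\begin{theorem}\label{main}
Let $d\in\N$, $\eps\in(0,1]$, $K_1,\dots,K_d\in[0,\Kmax]$, and put
\[
N=2+\sqrt{\ln d}+\ln(1/\eps).
\]
\begin{enumerate}[(i)]
\item There is an $\eps$-approximation with $\M(\Gamma)\le C(dN+N^7)$ and $\Lc(\Gamma)\le CN^4$.
\item There is an $\eps$-approximation with $\M(\Gamma)\le C(dN\ln^2N+N^4)$ and $\Lc(\Gamma)\le CN$.
\item If $d\ge2$ and $N\ge C$, then every $\eps$-approximation satisfies
\[
\M(\Gamma)\ge c\,dN\exp\big(cN/\Lc(\Gamma)\big).
\]
\end{enumerate}
In particular, if $d\ge C$ and $\exp(-d^{1/6})\le\eps\le1$, then the least size of an $\eps$-approximation lies between two constant multiples of $d(\sqrt{\ln d}+\ln(1/\eps))$.
\end{theorem}

Part (ii) improves both bounds in \eqref{old} at once. Parts (i) and (iii) identify the optimal size. It is superlinear in $d$ even for fixed $\eps$, where it has order $d\sqrt{\ln d}$. We do not determine the optimal size when $\eps$ is much smaller than $\exp(-d^{1/6})$; see Section~\ref{disc}.

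We start from the integral formula used in \cite{EGJS}, but take the logarithm of the product in it. Up to error $\eps$, the price then depends on $x$ only through $O(N^2)$ weighted power sums, each needed to $O(N)$ bits. To compute them with $O(N)$ weights per asset, each asset writes all its contributions into the digits of one real number. These numbers are added, and the sum is decoded once for a whole group of assets. The difficulty is that a network is continuous, so the digits cannot always be integers, and a fractional digit corrupts all later ones. We let the digits move one at a time, and we add up their fractional parts separately in $\R/\Z$. This makes the decoding exact at every input.

Several ingredients are borrowed. Power sums as features of symmetric functions appear in \cite{Zah}, and the obstruction to encoding them continuously in one number is discussed in \cite{Wag}. We use bit extraction \cite{BMM,LS}, sawtooth functions \cite{Yar}, and the median of three shifted networks \cite{LSYZ}. From the theory of algorithms we take Kronecker substitution and fast polynomial arithmetic \cite{GG}, digit blocks of growing length \cite{Bre}, multiplicative digit expansions \cite{Mul}, Paterson--Stockmeyer evaluation \cite{PS}, and sorting networks \cite{Bat}. The lower bound follows the familiar plan of comparing curvature with the number of linear regions \cite{LS,Yar,MTY,Rag}. We apply it to volumes in dimension $\lfloor d/2\rfloor$, using a convexity estimate for $u_d$ that is explicit in $d$.

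\subsection{Outline}

Section~\ref{price} recalls the price formula. Sections~\ref{reg} and~\ref{quad} reduce it to power sums. Section~\ref{calc} collects rules for building networks, and Section~\ref{basic} constructs networks for power sums. Theorem~\ref{main} is proved in Section~\ref{final}, and Section~\ref{disc} discusses what remains open. Two auxiliary proofs are given in the appendix.

\section{The Price Formula}\label{price}

Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Put
\[
\vs=\sigma\sqrt T,\qquad \nu=(\mu-\sigma^2/2)T,\qquad s(t,x)=\frac{\ln t-\ln x-\nu}{\vs},\qquad \psi=-\ln\Phi .
\]
Let $X_i=e^{\nu+\vs Z_i}$ with independent standard normal $Z_i$. The Feynman--Kac formula and independence give, as in \cite[Section 2]{EGJS},
\begin{equation}\label{formula}
u_d(x)=\E\max\{0,x_1X_1-K_1,\dots,x_dX_d-K_d\}=\int_0^\infty\big(1-e^{-S(y,x)}\big)\,dy,
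\end{equation}
where $S(y,x)=\sum_{i=1}^d\psi(s(y+K_i,x_i))$. We use the normalized variables and moments
\[
\xi_i=\frac12+\frac{x_i-a}{4(b-a)}\in I:=[\tfrac12,\tfrac34],\qquad \kappa_i=\frac{K_i}{\Kmax}\in[0,1],\qquad m_{kl}=\frac1d\sum_{i=1}^d\kappa_i^k\xi_i^l .
\]

\section{Regularity of the Logarithm of the Normal Distribution Function}\label{reg}

All estimates in this section are relative ones. This is why $\sqrt{\ln d}$, and not $\ln d$, appears in Theorem~\ref{main}.

\begin{lemma}\label{psi}
The function $\psi$ extends holomorphically to a neighbourhood of the strip $|\operatorname{Im}z|\le1$. For $s\in\R$ and $w\in\mathbb C$:
\begin{enumerate}[(i)]
\item if $|w|\le1$, then $|\psi(s+w)|\le Ce^{Cs_+|w|}\psi(s)$;
\item if $|w|\le c/(1+s_+)$, then $\operatorname{Re}\psi(s+w)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{psi}]
Put $\lambda=\phi(s)/\Phi(s)=|\psi'(s)|$. We have $\lambda/\psi(s)\sim s$ as $s\to\infty$ and $\lambda/\psi(s)\to0$ as $s\to-\infty$. Hence
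\begin{equation}\label{logder}
|\psi'(s)|\le C(1+s_+)\psi(s)\qquad(s\in\R).
\end{equation}
Let $Z$ be a standard normal variable conditioned to be at most $s$. It has mean $-\lambda$ and variance $1-\lambda(s+\lambda)\le1$. For real $|y|\le1$, integration along a horizontal line gives
\[
\Phi(s+iy)=\Phi(s)\,e^{y^2/2+iy\lambda}\,\E e^{-iy(Z+\lambda)} .
\]
The last factor is within $y^2/2\le1/2$ of $1$. So $\Phi$ has no zero in the strip, and $|\psi(s+iy)|\le\psi(s)+\lambda+2$. For $s\le2$ this is at most $C\psi(s)$, by \eqref{logder}. For $s\ge2$, integration to the right gives $|1-\Phi(s+iy)|\le e^{1/2}(1-\Phi(s))\le1/2$, and therefore $|\psi(s+iy)|\le4\psi(s)$. Together with \eqref{logder} this proves (i).

By (i), $|\psi(s+w)|\le C\psi(s)$ for $|w|\le1/(1+s_+)$. The Schwarz lemma gives $|\psi(s+w)-\psi(s)|\le C(1+s_+)|w|\psi(s)$ on this disc, and (ii) follows.
\end{proof}

We need a standard fact on polynomial approximation. Let $f$ be holomorphic and bounded by $A$ on a fixed complex neighbourhood of $[0,1]\times I$, and real at real points. Then for each $n_0\ge1$ there is a polynomial of degree at most $n_0$ in each variable such that, on $[0,1]\times I$,
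\begin{equation}\label{cheb}
\Big|f(\kappa,\xi)-\sum_{k,l}\alpha_{kl}\kappa^k\xi^l\Big|\le CAe^{-cn_0},\qquad \sum_{k,l}|\alpha_{kl}|\le Ae^{Cn_0}.
\end{equation}
Here the constants depend on the neighbourhood. One truncates the Chebyshev series, whose coefficients decay geometrically \cite[Chapter 8]{Tre}, and uses that the monomial coefficients of the $k$-th rescaled Chebyshev polynomial have absolute sum at most $e^{Ck}$. The same holds in one variable.

\begin{lemma}\label{readout}
For every $\lambda\ge1$ there is $n\in\N$ with $n\le C\lambda$ such that the following holds for all $y\in(0,e^\lambda]$.
\begin{enumerate}[(i)]
\item There is a linear functional $\ell_y$ such that $|\ell_y(v)-S(y,x)|\le e^{-\lambda}S(y,x)$ whenever $x\in[a,b]^d$ and $|v_{il}-\xi_i^l|\le2^{-n}$ for all $1\le i\le d$ and $0\le l\le n$.
\item If $y\ge1$, the same holds for a linear functional of arrays $v$ with $|v_{kl}-m_{kl}|\le2^{-n}$ for $0\le k,l\le n$.
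\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{readout}]
Let $y\ge1$. Write $\psi(s(y+K,x))=f(\kappa,\xi)$ in normalized variables, and let $f_*$ be the minimum of $f$ on $[0,1]\times I$. On this rectangle $s(y+K,x)$ ranges over an interval of length at most $C$ whose right end is at most $C\lambda$. By \eqref{logder}, $f\le e^{C\lambda}f_*$ there. On a fixed complex neighbourhood of the rectangle, $s(y+K,x)$ stays within distance $1$ of that interval. So $|f|\le e^{C\lambda}f_*$ on this neighbourhood, by Lemma~\ref{psi}(i).

Apply \eqref{cheb} and put $\ell_y(v)=d\sum\alpha_{kl}v_{kl}$. For $n\ge n_0$ the error is at most
\[
df_*\,e^{C\lambda}\big(e^{-cn_0}+e^{Cn_0}2^{-n}\big).
\]
Since $df_*\le S(y,x)$, it suffices to choose first $n_0$ and then $n$ as large multiples of $\lambda$, rounded up. This proves (ii). For (i), apply the same argument to each function $x\mapsto\psi(s(y+K_i,x))$ and add the results. Here $K_i$ is fixed, so no lower bound on $y$ is needed.
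\end{proof}

\section{Quadrature}\label{quad}

\begin{lemma}\label{quadrature}
There is a constant $C_0$ with the following property. For $d$, $\eps$ and $N$ as in Theorem~\ref{main}, there are $y^*\in[2,e^{CN}]$, an integer $Q\le CN(N+\ln d)$, nodes $y_q\in(0,y^*]$, and weights $\omega_q>0$ with $\sum_q\omega_q\le y^*$, such that
\[
\Big|u_d(x)-y^*+\sum_{q=1}^Q\omega_qe^{-S(y_q,x)}\Big|\le\frac\eps2\qquad(x\in[a,b]^d).
\]
If $d>C_0N$, then all nodes are at least $1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{quadrature}]
Put $\Lambda=1+\ln(d/\eps)$, so that $\sqrt\Lambda\le N$. Let $y^*=\exp(C_1\sqrt\Lambda)$. If $C_1$ is large, the Cauchy--Schwarz inequality and the Gaussian tail bound give
\[
\int_{y^*}^\infty(1-e^{-S})\,dy\le d\,\E(bX_1-y^*)_+\le Cd\,\Pb(bX_1>y^*)^{1/2}\le\eps/8 .
\]
For $y\le1$ we have $S\ge d\,\psi(s(1+\Kmax,a))\ge cd$. Choose $C_0$ so that $d>C_0N$ implies $e^{-cd}\le\eps/8$. Put $y_*=1$ if $d>C_0N$, and $y_*=\eps/8$ otherwise. In both cases $\int_0^{y_*}e^{-S}dy\le\eps/8$. By \eqref{formula}, it remains to approximate $\int_{y_*}^{y^*}e^{-S}dy$.

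For $y>0$ let $r(y)=\gamma y/(1+(\ln y)_+)$, where $\gamma>0$ is a small constant. We have $s(y+K_i,x_i)_+\le C(1+(\ln y)_+)$. For complex $y'$ with $|y'-y|\le2r(y)$ we also have
\[
|s(y'+K_i,x_i)-s(y+K_i,x_i)|\le C\gamma/(1+(\ln y)_+).
\]
By Lemma~\ref{psi}(ii), $e^{-S(\cdot,x)}$ is holomorphic and bounded by $1$ on this disc.

Partition $[y_*,y^*]$ by the steps $y\mapsto\min\{y+r(y),y^*\}$. This takes $O(\ln(1/y_*)+\ln^2y^*)=O(\Lambda)$ steps. On each subinterval, the Taylor polynomial of degree $2k-1$ at the left endpoint has error at most $2\cdot4^{-k}$. The $k$-point Gauss rules are exact for these polynomials and have positive weights. Their total error is therefore at most $4^{1-k}y^*$, which is at most $\eps/8$ for some $k\le CN$.
\end{proof}

\section{ReLU Network Calculus}\label{calc}

We use the following rules. Their constants are absolute.

\begin{enumerate}[(R1)]
\item \emph{Composition and parallelization} \cite[Section 5]{EGJS}. Since $z=z_+-(-z)_+$, any chain of networks can be composed. The depths add, and the size is at most four times the sum of the sizes. Networks of equal depth can be run side by side, and their sizes add. Carrying $k$ numbers through $L$ layers costs $O(kL)$ weights; this also serves to equalize depths. All size estimates below include the cost of carrying.

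\item \emph{Gates and tests.} The maximum, the minimum, the median of three numbers, and $\clip(v,h)=\max\{-h,\min\{v,h\}\}$ are networks of bounded size. So are
\[
\beta v=\clip(v,H\beta)\quad(\beta\in\{0,1\},\ |v|\le H),\qquad
\mathbf 1_{z\ge0}=(1+Hz)_+-(Hz)_+\quad(z\notin(-1/H,0)).
\]
We call these a \emph{gate} and a \emph{test}. The size does not depend on $H$. Thus every bounded quantity can be gated exactly, and every quantity that takes finitely many values can be tested exactly.

\item \emph{Integer parts.} Let $\tau\in[0,2^J)$ have fractional part at most $7/8$. For $j=J-1,\dots,0$, test whether the current remainder is at least $2^j$, and subtract $2^j$ if it is. This produces the bits of $\lfloor\tau\rfloor$, the most significant first, with $O(1)$ layers and weights per bit.

\item \emph{Distance to the integers.} On $[-2^J,2^J]$, the function $\|z\|=\operatorname{dist}(z,\Z)$ is a network of size and depth $O(J)$. Start from $|z|$, apply $z\mapsto|z-2^j|$ for $j=J-1,\dots,0$, and finish with $\min\{z,1-z\}$.

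\item \emph{Convolution.} Multiplying a polynomial of degree less than $k$ by a fixed polynomial of degree at most $k$ is a linear map on coefficients. By the fast Fourier transform \cite{GG}, it is a network of depth $O(\ln(2k))$ with $O(k)$ weights per layer.
\end{enumerate}

\section{Expression Rates for Power Sums}\label{basic}

\subsection{Networks of Small Depth}

The following lemma is proved in Appendix~\ref{apppow}.

\begin{lemma}\label{powers}
For every $n\in\N$ there is a network of depth $O(n)$ and size $O(n\ln^2(2n))$ that approximates each of $1,\xi,\dots,\xi^n$ with error at most $2^{-n}$ on $[0,3/4]$.
\end{lemma}

Together with \eqref{cheb}, it gives the following corollary. The bound on the size obtained in \cite{OSZ} for one variable is $O(\ln^2(1/\eps))$.

\begin{cor}\label{analytic}
A real analytic function on a compact interval can be approximated uniformly with error $\eps\le1/10$ by a network of depth $O(\ln(1/\eps))$ and size $O(\ln(1/\eps)(\ln\ln(1/\eps))^2)$. The constants depend on the function.
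\end{cor}

\begin{prop}\label{shallow}
For $d,n\in\N$ and $\kappa\in[0,1]^d$, there is a network of depth $O(n)$ and size $O((d+n)n\ln^2(2n))$ that approximates all $m_{kl}$, $0\le k,l\le n$, with error at most $2^{-n}$ on $I^d$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{shallow}]
Apply Lemma~\ref{powers} to every $\xi_i$. It then suffices to apply $n+1$ copies of the linear map $v\mapsto(\sum_i\kappa_i^kv_i)_{k\le n}$, and to divide by $d$. Split the indices into $\lceil d/n\rceil$ groups of size at most $n$. For one group, the required sums are the first Taylor coefficients of $\sum_iv_i/(1-\kappa_iz)$. Add these fractions along a binary tree, and multiply the final numerator by the truncated Taylor series of the reciprocal denominator. All denominators are fixed polynomials. By (R5), one group costs depth $O(\ln^2(2n))$ and size $O(n\ln^2(2n))$.
\end{proof}

\subsection{Networks of Optimal Size}

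\begin{theorem}\label{packed}
For $d,n\in\N$ and $\kappa\in[0,1]^d$, there is a network of depth $O(n^4)$ and size $O(dn+n^7)$ that approximates all $m_{kl}$, $0\le k,l\le n$, with error at most $2^{-n}$ on $I^d$.
\end{theorem}

Let $B$ be the power of $4$ with $8n\le B<32n$, and put $R=\sqrt B$ and $P=B^3$. For $0\le p<P$, let $l(p)$ be the middle digit of $p$ in base $B$, and put $\upsilon_p=2^{-13B}/l(p)!$. For $p\ge P$ put $\upsilon_p=1$. Let $t\in(0,1)$ be a parameter, to be chosen later. For a finitely supported sequence $D=(D_p)_{p\ge0}$ define
\[
\pack(D)=\sum_p\upsilon_pt^pD_p,\qquad \mathcal R_{kl}(D)=2^{-14B}\sum_{w=0}^{B-1}D_{k+Bl+B^2w}\quad(0\le k,l\le n).
\]

We embed $\R/\Z$ in $\R^2$, as the boundary of a square, by
\[
\iota(z)=\big(\|z\|,\ \|z+\tfrac14\|-\tfrac14\big).
\]
Then $\iota(0)=0$, and the second coordinate of $\iota(z)$ equals $z$ for $|z|\le1/4$. The map $(\iota(z),\iota(z'))\mapsto\iota(z+z')$ is continuous and piecewise affine on a compact polyhedron. It extends to a continuous piecewise affine map $F\colon\R^4\to\R^2$. Every such map is a network \cite{ABMM}, so $F$ is a network of bounded size.

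A \emph{list} is a finite sequence of pairs $(z_j,v_j)$, each consisting of a real \emph{key} and a vector \emph{payload}, such that $v_j=0$ whenever $z_j\notin\Z$. It \emph{represents} $\theta\in(\R/\Z)^P$ if $\sum_{j:z_j=p}v_j=\iota(\theta_p)$ for all $0\le p<P$.

\begin{lemma}[Encoding]\label{encode}
For $\kappa\in[0,1]$ and $t\in(0,1)$ there is a sequence-valued map $\xi\mapsto D(\xi)$ on $I$ with the following properties.
\begin{enumerate}[(i)]
\item The support and the entries of $D(\xi)$ are bounded in terms of $n$ alone, and $|D_p(\xi)|\le2^{15B}$ for $p<P$.
\item $|\mathcal R_{kl}(D(\xi))-\kappa^k\xi^l|\le2^{-n}$ for $0\le k,l\le n$.
\item A network of size and depth $O(n)$ computes exactly, for all $\xi\in I$, the number $\pack(D(\xi))$ and a list of length one that represents $(D_p(\xi)\bmod1)_{p<P}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{encode}]
\emph{Step 1: digits whose powers are cheap.} Let $q\in[1/2,1)\cap2^{-B}\Z$ and $\varrho_1=q$. Suppose that $\varrho_r\in[2^{-r^2},2^{1-r^2})$. Then
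\[
V=2^{r^2+1}\big(\varrho_r-2^{-(r+1)^2}\big)\in[1,4).
\]
Start with $U=1$. For $i=0,\dots,2r+2$, multiply $U$ by $1+2^{-i}$ if the result is at most $V$, and record the decision as $\beta_i\in\{0,1\}$. Since $(1+2^{-i})^2\ge1+2^{1-i}$, induction gives $1\le V/U<1+2^{-i}$ after step $i$. At the end, $0\le V-U<2^{-2r}$. Put
\[
Y_r=2^{-r^2-1}\prod_{i=0}^{2r+2}(1+2^{-i})^{\beta_i},\qquad\varrho_{r+1}=\varrho_r-Y_r .
\]
Then $\varrho_{r+1}=2^{-(r+1)^2}+2^{-r^2-1}(V-U)$ lies in $[2^{-(r+1)^2},2^{1-(r+1)^2})$, so the recursion continues. Since $r^2+1+(r+1)(2r+3)\le12r^2$, we obtain
\begin{equation}\label{digits}
0<Y_r<2^{1-r^2},\qquad 2^{12r^2}Y_r\in\Z,\qquad 0<q-\sum_{r=1}^RY_r\le2^{-B}.
\end{equation}
Each $\beta_i$ costs one test and one gate. For a fixed exponent $e$, multiplication by $(1+2^{-i})^{e\beta_i}=1+\beta_i((1+2^{-i})^e-1)$ costs one gate. Consequently:
\begin{quote}
$(*)$ Given $\varrho_r$, one can compute $\varrho_{r+1}$ and multiply $h$ bounded numbers by prescribed powers of $Y_r$, exactly, with depth $O(r)$ and size $O(rh)$.
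\end{quote}

\emph{Step 2: integer vectors.} Let $h_0=R$. For $1\le r\le R$ let $h_r$ be the least power of $2$ with $h_r\ge R/r$, so that $h_r<2R/r$. Let $\mathcal K$ be the set of integer tuples $\bk=(k_0,\dots,k_R)$ with $0\le k_r<h_r^2$, ordered lexicographically. Put
\[
l(\bk)=\sum_{r\ge1}k_r,\qquad w(\bk)=\sum_{r\ge1}r^2k_r,\qquad p(\bk)=k_0+B\,l(\bk)+B^2w(\bk).
\]
We have $p(\bk)<P$ if and only if $w(\bk)<B$, and in that case $k_0,l(\bk),w(\bk)$ are the digits of $p(\bk)$ in base $B$. Every nonnegative tuple with $k_0<B$ and $w(\bk)<B$ belongs to $\mathcal K$. With $\hat\kappa_k=2^{-B}\lfloor2^B\kappa^k\rfloor$ and unit vectors $e_p$, define
\[
\bg_\bk(q)=\upsilon_{p(\bk)}^{-1}\,\hat\kappa_{k_0}\Big(\prod_{r=1}^R\frac{Y_r^{k_r}}{k_r!}\Big)e_{p(\bk)},\qquad \bG(q)=\sum_{\bk\in\mathcal K}\bg_\bk(q).
\]
These vectors do not depend on $t$. If $p(\bk)<P$, the entry of $\bg_\bk(q)$ in position $p(\bk)$ is
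\[
2^{13B}\,\hat\kappa_{k_0}\,\frac{l(\bk)!}{k_1!\cdots k_R!}\prod_{r=1}^RY_r^{k_r}.
\]
By \eqref{digits} it is a nonnegative integer. Since $\sum_rY_r<1$, the multinomial theorem shows that every partial sum $\bG'$ of $\bG(q)$ satisfies
\begin{equation}\label{partial}
0\le\bG'_p\le2^{13B}\quad(p<P),\qquad0\le\mathcal R_{kl}(\bG')\le2^{-B}.
\end{equation}
Moreover, $2^B\mathcal R_{kl}(\bG(q))$ is $\hat\kappa_k$ times the multinomial expansion of $(\sum_rY_r)^l$ with the terms $w(\bk)\ge B$ omitted. The omitted terms sum to at most $2^{-B/2}(\sum_r2^{r^2/2}Y_r)^l\le2^{-B/2}3^n$. Hence
\begin{equation}\label{Gerr}
|2^B\mathcal R_{kl}(\bG(q))-\kappa^kq^l|\le2^{-B/2}3^n+(n+1)2^{-B}.
\end{equation}

\emph{Step 3: a path that moves one coordinate at a time.} Put $\Theta=2^{2B}|\mathcal K|$. This is a power of $2$, and $\log_2\Theta=O(n)$. Every integer $j\in[\Theta/2,3\Theta/4+1]$ has a unique representation
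\[
j=\Theta q+m|\mathcal K|+\operatorname{rank}(\bk),\qquad q\in2^{-B}\Z,\quad m\in\{0,\dots,2^B-1\},\quad\bk\in\mathcal K,
\]
where ranks start at $0$. The data $q,m,k_0,\dots,k_R$ are consecutive blocks of bits of $j$. With $q^+=q+2^{-B}$, define
\[
D^j=(2^B-m)\bG(q)+m\bG(q^+)+\sum_{\bk'<\bk}\big(\bg_{\bk'}(q^+)-\bg_{\bk'}(q)\big).
\]
In all cases, including those in which $m$ or $q$ increases, we have $D^{j+1}-D^j=\bg_\bk(q^+)-\bg_\bk(q)$. So only the coordinate $p(\bk)$ changes. The first $P$ coordinates of $D^j$ are integers.

Let $A_j=\pack(D^j)$ and $H\ge2\max_j|A_{j+1}-A_j|$. For $\tau=\Theta\xi$ and $j=\lfloor\tau\rfloor$, let $D(\xi)$ be the point on the segment from $D^j$ to $D^{j+1}$ with
\begin{equation}\label{ramp}
\pack(D(\xi))=A_j+\clip\big(A_{j+1}-A_j,\ H(\tau-j)_+\big).
\end{equation}
The path rests at $D^{j+1}$ while $\tau\in[j+1/2,j+1]$. Property (i) follows from \eqref{partial}. Since $q\le\xi<q^+$, the bounds \eqref{partial} and \eqref{Gerr} show that the error in (ii) is at most $2^{-B/2}3^n+(2n+2)2^{-B}\le2^{-n}$.

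\emph{Step 4: computing $A_j$ from the integer $j$.} Put $f_0(i)=\hat\kappa_it^i$ and $f_r(i)=(t^{B+r^2B^2}Y_r)^i/i!$ for $r\ge1$. Then $\pack(\bg_\bk(q))=\prod_{r=0}^Rf_r(k_r)$. Start with $(\Sigma,\Pi)=(m,1)$, and for $r=0,\dots,R$ perform the update
\begin{equation}\label{update}
(\Sigma,\Pi)\ \longleftarrow\ \Big(\Sigma\sum_{i<h_r^2}f_r(i)+\Pi\sum_{i<k_r}f_r(i),\ \ \Pi f_r(k_r)\Big).
\end{equation}
Group the tuples $\bk'<\bk$ by the first position in which they differ from $\bk$. This shows that the final value of $\Sigma$ is $\pack(m\bG(q)+\sum_{\bk'<\bk}\bg_{\bk'}(q))$. Thus $A_j$ is a signed sum of three runs, with the data $(q,2^B,\mathbf0)$, $(q,m,\bk)$ and $(q^+,m,\bk)$.

Between updates a run keeps only $O(1)$ numbers: $\Sigma$, $\Pi$, $\varrho_r$, the unread part of $j$, and the running sums for $l(\bk)$ and $p(\bk)$. It reads $q$, $m$ and then each $k_r$ by (R3), at total cost $O(n)$. All these quantities take finitely many values, so (R2) applies. The update for $r=0$ needs $O(B)$ tests and gates in a bounded number of layers.

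For $r\ge1$ write $h=h_r$. Each of the three products in \eqref{update} has the form $v\sum_{i<h^2}\chi_i\gamma_iY_r^i$, with constants $\gamma_i$ and bits $\chi_i$ obtained by tests on $k_r$. We evaluate it in three stages:
\[
v_i=vY_r^i\quad(i<h),\qquad v'_{i'}=\sum_{i<h}\chi_{i+hi'}\gamma_{i+hi'}v_i\quad(i'<h),\qquad\sum_{i'<h}v'_{i'}Y_r^{hi'} .
\]
By $(*)$, the first and last stages have depth $O(r)$ and size $O(rh)$. The middle stage has bounded depth and size $O(h^2)$. The total size and depth are therefore of order at most
\[
B+\sum_{r=1}^R(rh_r+h_r^2)\le B+\sum_{r=1}^R\Big(2R+\frac{4B}{r^2}\Big)=O(n).
\]

\emph{Step 5: real inputs.} Suppose that we are given $\tau$ and an integer $j$ with $\tau\in[j-1/2,j+1]$. Because the path rests on $[j-1/2,j]$, formula \eqref{ramp} holds with this $j$. Step 4 gives $A_j$, $A_{j+1}$ and $p=p(\bk)$, and hence $\pack(D(\xi))$. We output the key $p$. The payload is $0$ if $p\ge P$, and otherwise it is
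\[
\iota(D_p(\xi))=\iota\big(2^{13B}\,l(p)!\,t^{-p}\,(\pack(D(\xi))-A_j)\big).
\]
The equality holds because $D^j_p$ is an integer. Multiplication by $l(p)!$ costs $O(B)$ tests and gates, and multiplication by $t^{-p}$ costs one gate per bit of $p$. The argument of $\iota$ has modulus at most $2^{13B}$, so (R4) applies at cost $O(n)$. The case $p\ge P$ is selected by one more test. All other coordinates of $D(\xi)$ below $P$ are integers, so this list represents the required vector.

Finally, run three copies of this network, obtaining $j=\lfloor\tau+\delta\rfloor$ from (R3) with $\delta=1/8,\ 1/4,\ 3/8$. Take the coordinatewise median of their outputs. A copy can fail only if the fractional part of $\tau$ lies in $(3/4,7/8)$, $(5/8,3/4)$ or $(1/2,5/8)$, respectively. So at least two copies are correct, and the medians of the packed number and of the payload are exact. If the payload is non-zero, then the fractional part of $\tau$ lies in $(0,1/2)$. In that case all three copies find the same $j$, and the key is exact as well.
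\end{proof}

The next lemma is proved in Appendix~\ref{appkey}.

\begin{lemma}[Keyed sums]\label{keyed}
Consider lists $(z_j,v_j)_{j=1}^g$ whose scalar payloads lie in a fixed bounded set. There is a network of depth $O(\ln^2(2g))$ and size $O(g\ln^4(2g))$ whose $j$-th output, whenever $z_j\in\Z$, is
\[
S_j=\sum_{i\le j,\ z_i=z_j}v_i .
\]
\end{lemma}

\begin{lemma}[Addition modulo one]\label{torus}
Let $g$ be a power of $2$. Consider $g$ lists of length one, ranging over a bounded set, that represent $\theta^1,\dots,\theta^g$. There is a network of depth $O(\ln^3(g+P))$ and size $O((g+P)\ln^5(g+P))$ that maps them to $(\iota(\theta^1_p+\dots+\theta^g_p))_{p<P}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{torus}]
Take two lists that represent $\theta$ and $\theta'$. Concatenate them, writing the payloads of the first as $(v,0)\in\R^4$ and those of the second as $(0,v)\in\R^4$. Call the resulting payloads $v_j$, and apply Lemma~\ref{keyed} to each of the four coordinates. Keep the keys, and replace $v_j$ by
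\[
F(S_j)-F(S_j-v_j).
\]
This vanishes if $v_j=0$, whatever the value of $S_j$, so we again have a list. The new payloads with key $p$ telescope to $F(\iota(\theta_p),\iota(\theta'_p))-F(0)=\iota(\theta_p+\theta'_p)$. Thus the new list represents $\theta+\theta'$.

After $\log_2g$ rounds of pairwise merging, one list of length $g$ represents the whole sum. Append the entries $(p,0)$ for $0\le p<P$, apply Lemma~\ref{keyed} once more, and read the outputs at the appended entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{packed}]
Let $g$ be the power of $2$ in $[n^6,2n^6)$. Split the indices into $\lceil d/g\rceil$ groups of size $g$, filling the last group with zero sequences. For one group let $D=\sum_iD^{(i)}(\xi_i)$, where $D^{(i)}$ is given by Lemma~\ref{encode} with $\kappa=\kappa_i$. The bounds in Lemma~\ref{encode}(i) do not depend on $t$. We can therefore fix $t$ so small that, for all inputs,
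\begin{equation}\label{tsmall}
\Big|\sum_{p'>p}\upsilon_{p'}t^{p'}D_{p'}\Big|\le\frac14\upsilon_pt^p\qquad(0\le p<P).
\end{equation}
Lemmas~\ref{encode} and~\ref{torus} give the exact values of $\pack(D)$ and of all $\iota(D_p)$, $p<P$, with size $O(n^7)$ and depth $O(n)$.

We now recover $D_0,\dots,D_{P-1}$ in turn. Suppose that $\sum_{p'\ge p}\upsilon_{p'}t^{p'}D_{p'}$ is known, and divide it by $\upsilon_pt^p$ to obtain a number $z$. By \eqref{tsmall}, $|D_p-z|\le1/4$. Also $|z|\le g2^{15B}+1=2^{O(n)}$, so (R4) computes $\iota(-z)$ at cost $O(n)$. The second coordinate of
\[
F(\iota(D_p),\iota(-z))=\iota(D_p-z)
\]
is exactly $D_p-z$. This gives $D_p$, and we subtract its contribution from the known sum. There are $P$ such steps, each of depth $O(n)$, during which $O(P)$ numbers are carried. Decoding thus has depth $O(Pn)=O(n^4)$ and size $O(P^2n)=O(n^7)$.

Add the values $\mathcal R_{kl}(D)$ over all groups and divide by $d$. By Lemma~\ref{encode}(ii), the result is within $2^{-n}$ of $m_{kl}$. The total size is $O(\lceil d/g\rceil n^7)=O(dn+n^7)$.
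\end{proof}

\section{DNN Expression Rates for the Option Price}\label{final}

\subsection{Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{main}(i) and (ii)]
Take the quadrature rule of Lemma~\ref{quadrature}. Put $\lambda=\ln(8y^*/\eps)\le CN$ and $\delta=e^{-\lambda}\le1/8$, and take $n\le CN$ from Lemma~\ref{readout}. The network has three parts.

The first part computes $O(N^2)$ features with error $2^{-n}$. If $d\le C_0N$, these are the powers $\xi_i^l$, and Lemma~\ref{powers} gives size $O(N^2\ln^2N)$ and depth $O(N)$. If $d>C_0N$, they are the moments $m_{kl}$. In that case we use Theorem~\ref{packed} for (i) and Proposition~\ref{shallow} for (ii).

The second part is one linear layer of size $O(N^2Q)$. By Lemma~\ref{readout}, it produces numbers $\tilde S_q$ with $|\tilde S_q-S_q|\le\delta S_q$, where $S_q=S(y_q,x)$. Hence $\tilde S_q\ge0$ and
\[
|e^{-\tilde S_q}-e^{-S_q}|\le\delta S_qe^{-S_q/2}\le\delta .
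\]

The third part evaluates the exponentials. Put $\zeta=\min\{\tilde S_q,\lambda\}/(2\lambda)\in[0,1/2]$. Then $e^{-2\lambda\zeta}$ is within $\delta$ of $e^{-\tilde S_q}$. Its Taylor polynomial in $\zeta$ of degree $n'=\lceil8\lambda\rceil$ has error at most $\delta$, and its coefficients have absolute sum at most $e^{2\lambda}$. Lemma~\ref{powers} evaluates this polynomial with error at most $e^{2\lambda}2^{-n'}\le\delta$. We obtain numbers $E_q$ with $|E_q-e^{-S_q}|\le4\delta$, with depth $O(N)$ and total size $O(QN\ln^2N)$.

The output $y^*-\sum_q\omega_qE_q$ has error at most $\eps/2+4\delta y^*=\eps$. The last two parts have size
\[
O(N^2Q)=O(N^4+N^3\ln d)=O(N^4+d),
\]
as one sees by distinguishing $\ln d\le N$ from $\ln d>N$. Both claims follow.
\end{proof}

\subsection{The Lower Bound}

Let $d\ge2$. Put
\[
k=\lfloor d/2\rfloor,\qquad s_d=\Phi^{-1}(1-1/d)\ge0,\qquad\theta=\min\{1,\vs^2/8,b/a-1\},\qquad a'=(1+\theta)a .
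\]
We restrict $u_d$ to the $k$-dimensional cube $\mathcal Q=[a,a']^k\times\{a\}^{d-k}$.

\begin{lemma}\label{convex}
For all $x,x'\in\mathcal Q$,
\[
\frac{u_d(x)+u_d(x')}2-u_d\Big(\frac{x+x'}2\Big)\ge\frac cd\,e^{\vs s_d/2}\,|x-x'|^2 ,
\]
where $|\cdot|$ is the Euclidean norm.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{convex}]
Put $t_d=a'e^{\nu+\vs s_d}$, so that $\Pb(a'X_i>t_d)=1/d$. Put also $\pi_d=e^{-\vs s_d/4}/d$. For $t\in[t_d,(1+\theta)t_d+\Kmax]$ and $z\in[a,a']$ we have
\[
s_d\le s(t,z)\le s_d+\Delta,\qquad\Delta=\frac\vs4+\frac{\Kmax}{\vs t_d}.
\]
The quantities $1/t_d$ and $s_d/t_d$ are bounded, and $\phi(s_d)\ge c(1-\Phi(s_d))=c/d$. In this range of $t$ and $z$ we therefore have
\begin{equation}\label{dens}
\phi(s(t,z))\ge\phi(s_d)e^{-s_d\Delta-\Delta^2/2}\ge c\pi_d .
\end{equation}

For $i\le k$, let $E_i$ be the event that there is $j>k$ with
\[
V:=aX_j-K_j\in(t_d,(1+\theta)t_d]\qquad\text{and}\qquad a'X_l\le t_d\ \text{ for all }l\notin\{i,j\}.
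\]
At most one $j$ can have this property. Both $E_i$ and the value of $V$ on it are independent of $X_i$. The density of $aX_j$ at $t$ is $\phi(s(t,a))/(\vs t)$. Hence \eqref{dens} gives
\[
\Pb(E_i)\ge(d-k)\,c\pi_d\,(1-1/d)^{d-2}\ge cd\pi_d .
\]

For each outcome, the payoff in \eqref{formula} is convex in $x$. So its midpoint defect $\mathcal D$ at $x,x'$ is nonnegative, and the left side of the claim is $\E\mathcal D$. On $E_i$, the payoff on $\mathcal Q$ equals $V+(x_iX_i-K_i-V)_+$. It follows that $\mathcal D$ vanishes on $E_i$ unless $a'X_i>t_d$. The events $E_i\cap\{a'X_i>t_d\}$ are pairwise disjoint, and therefore $\E\mathcal D\ge\sum_{i\le k}\E[\mathbf1_{E_i}\mathcal D]$.

Condition on all variables except $X_i$, and put $t=K_i+V$. On $E_i$, \eqref{dens} gives
\[
\frac{\partial^2}{\partial z^2}\,\E(zX_i-t)_+=\frac{t\,\phi(s(t,z))}{\vs z^2}\ge c\,t_d\pi_d\qquad(z\in[a,a']).
\]
Hence $\E[\mathbf1_{E_i}\mathcal D]\ge c\,d\pi_d^2t_d\,|x_i-x_i'|^2$. It remains to sum over $i$ and to note that $d\pi_d^2t_d\ge ce^{\vs s_d/2}/d$.
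\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let $\Gamma$ be an $\eps$-approximation of size $\M$ and depth $\Lc$. Partition $\mathcal Q$ into cells according to which hidden neurons are positive. Each cell is convex, and $\Gamma$ is affine on it. Let $\mathcal N$ be the number of cells.

On a cell, the midpoint defect of $u_d$ is at most $2\eps$. By Lemma~\ref{convex}, the cell lies in a ball of radius $r$ with $r^2=C\eps de^{-\vs s_d/2}$. A ball of radius $r$ in $\R^k$ has volume at most $(2\pi er^2/k)^{k/2}$. We compare with the volume $(\theta a)^k$ of $\mathcal Q$, and use $d\le3k$ and $s_d\ge\sqrt{\ln d}-C$. This gives
\[
\ln\mathcal N\ge\frac k2\Big(\ln\frac1\eps+\frac{\vs s_d}2-C\Big)\ge c_1dN
\]
for a constant $c_1>0$, once $N$ exceeds a constant.

Let $n_l$ be the number of neurons in hidden layer $l$ whose row of $W_l$ is non-zero. The other neurons are constant, and $\sum_ln_l\le\M$. On each cell defined by the earlier layers, the inputs of these $n_l$ neurons are affine functions on $\R^k$. By the standard bound for hyperplane arrangements, they cut that cell into at most
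\[
\sum_{j\le k}\binom{n_l}j\le z^{-k}(1+z)^{n_l}\le z^{-k}e^{zn_l}
\]
pieces, for every $z\in(0,1]$. Therefore
\[
c_1dN\le k\Lc\ln(1/z)+z\M .
\]
The choice $z=1$ gives $\M\ge c_1dN$. We may then take $z=c_1dN/(2\M)$. Since $k\le d/2$, this gives $\ln(1/z)\ge c_1N/\Lc$, that is, $\M\ge\frac12c_1dN\exp(c_1N/\Lc)$.
\end{proof}

If $\eps\ge\exp(-d^{1/6})$, then $N^6\le Cd$. The last assertion of Theorem~\ref{main} thus follows from (i) and (iii).

\section{Discussion}\label{disc}

It is natural to ask whether the optimal size has order $dN$ for all $d\ge2$ and all small $\eps$. We have proved the lower bound in this whole range, but the upper bound only for $d\ge c\ln^6(1/\eps)$. Part (ii) of Theorem~\ref{main} is within a factor $O(\ln^2N)$ of the lower bound as soon as $d\ge N^3$. For fixed $d\ge2$ and $\eps\to0$, a power of $\ln(1/\eps)$ separates our bounds. For $d=1$, Corollary~\ref{analytic} applies. The lower bound needs $d\ge2$, because $u_1$ is linear when $K_1=0$.

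By part (iii), a network of size $O(dN)$ has depth at least $cN$. For large $N$, a network of size $O(dN\ln^2N)$ has depth at least $cN/\ln\ln N$. So the depth in part (ii) is nearly optimal for its size when $d\ge N^3$. The depth in part (i) is larger, and we have not shown that size $O(dN)$ and depth $O(N)$ can be attained together.

The construction behind part (i) uses very large weights and exact real arithmetic. It is a statement about expressive power, and is not meant as a numerical method. The lower bound holds for arbitrary weights, so it also applies to any restricted class of networks. Finally, independence of the assets is used in \eqref{formula} and in Lemma~\ref{convex}, and we make no claim for correlated assets.

\appendix
\section{Auxiliary Proofs}

\subsection{Proof of Lemma~\ref{powers}}\label{apppow}

We may assume $n\ge5$. Put $J=3n+1$. Suppose first that $\xi\in[0,1)$ and that the fractional part of $2^J\xi$ is at most $7/8$. Let $\beta_1,\dots,\beta_J$ be the first binary digits of $\xi$. By (R3) we can extract them, store them in the integer $\sum_j\beta_j2^{j-1}$, and read them back in the order $\beta_J,\dots,\beta_1$. This has size and depth $O(n)$.

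Let $z_j$ be the fractional part of $2^j\xi$, and put $V_j=(z_j^l)_{l=0}^n$. Since $z_{j-1}=(\beta_j+z_j)/2$, we have $V_{j-1}=E_{\beta_j}V_j$, where
\[
(E_0v)_l=2^{-l}v_l,\qquad(E_1v)_l=2^{-l}\sum_{k\le l}\binom lkv_k=2^{-l}\,l!\sum_{k\le l}\frac1{(l-k)!}\,\frac{v_k}{k!}.
\]
Put $n_0=n$ and $n_j=\min\{n,\lfloor3n/j\rfloor\}$ for $j\ge1$. Let $\Pi_j$ be the projection onto the coordinates $l\le n_j$. The network computes
\[
v_J=\Pi_JV_J=(1,0,\dots,0),\qquad v_{j-1}=\Pi_{j-1}E_{\beta_j}v_j .
\]
The map $E_1$ is a convolution between two diagonal maps. By (R2) and (R5), step $j$ has depth $O(\ln(n_{j-1}+2))$ with $O(n_{j-1}+1)$ weights per layer. Summing over $j$ gives depth $O(n)$ and size $O(n\ln^2n)$.

All the matrices are nonnegative. By induction we obtain, entrywise,
\[
0\le V_0-v_0\le\sum_{j=1}^JE_{\beta_1}\cdots E_{\beta_j}(\mathrm{Id}-\Pi_j)V_j .
\]
The $(l,k)$ entry of $E_{\beta_1}\cdots E_{\beta_j}$ is $\binom lk(\xi-2^{-j}z_j)^{l-k}2^{-jk}$. If $n_j<k\le n$, then $jk>3n$. So each summand has entries at most $2^n2^{-3n}$, and the error is at most $J2^{-2n}$.

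For arbitrary $\xi\in[0,3/4]$, apply this network to $\xi+i2^{-J}/3$ for $i=0,1,2$. At least two of these points satisfy the condition on the fractional part. The coordinatewise median therefore has error at most $J2^{-2n}+n2^{-J}\le2^{-n}$. \qed

\subsection{Proof of Lemma~\ref{keyed}}\label{appkey}

Put $\delta=1/(4g+4)$. Place a mass $v_j$ at the point $z_j+2j\delta$, and let $W(\zeta)$ be the total mass to the left of $\zeta$. Add $2g$ \emph{queries}, of mass zero, at the points $z_j$ and $z_j+(2j+1)\delta$. If $z_j\in\Z$, then both of its queries are at distance at least $\delta$ from all non-zero masses, and
\[
S_j=W(z_j+(2j+1)\delta)-W(z_j).
\]
It thus suffices to compute $W(\zeta^*)$ at every query $\zeta^*$ that has this distance property.

Batcher's network \cite{Bat} sorts the $3g$ points with $L=O(\ln^2(2g))$ layers of disjoint comparators $(\zeta,\zeta')\mapsto(\min\{\zeta,\zeta'\},\max\{\zeta,\zeta'\})$. Put $\eta=\delta/(4L)$. At each comparator we transform the two masses by
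\begin{equation}\label{swap}
(v,v')\mapsto(v+e,v'-e),\qquad e=\clip\big(v'-v,\ H(\zeta-\zeta')_+\big).
\end{equation}
This replaces $v$ and $v'$ by convex combinations of them with the same sum. Hence all masses, and all prefix sums of masses, are bounded independently of $H$. Choose $H$ so large that \eqref{swap} exchanges any two numbers of this magnitude when $\zeta-\zeta'\ge\eta$. Then each mass follows its point, unless $0<\zeta-\zeta'<\eta$. In that case mass is only redistributed between two points less than $\eta$ apart.

By induction, after $i$ layers all non-zero masses are at distance at least $\delta-i\eta$ from $\zeta^*$, and the total mass to the left of $\zeta^*$ is unchanged. After sorting, compute all prefix sums of the masses by repeated doubling, using $O(\ln(2g))$ layers with $O(g)$ weights each. At every position whose point is within $\delta/2$ of $\zeta^*$, the prefix sum equals $W(\zeta^*)$.

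Now send the prefix sums backwards through the comparators, again using \eqref{swap} with the stored values $(\zeta-\zeta')_+$. We claim that after $i$ backward layers, every position whose point is within $\delta/2-i\eta$ of $\zeta^*$ carries $W(\zeta^*)$. Indeed, at a comparator either each value follows its point back, or the two points are less than $\eta$ apart. In the second case both values equal $W(\zeta^*)$ by the induction hypothesis, and \eqref{swap} leaves them unchanged. Since $\delta/2-L\eta>0$, the query $\zeta^*$ receives $W(\zeta^*)$ in its original position.

The depth is $O(L)$. The size is dominated by carrying $O(gL)$ stored values through $O(L)$ layers, which costs $O(g\ln^4(2g))$. \qed

\end{document}
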